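\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\fM{\mathfrak{M}}
\def\Mbar{\overline{\mathcal{M}}}
\def\tM{\widetilde{M}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Si{\Sigma}
\def\ga{\gamma}
\def\de{\delta}
\def\ka{\kappa}
\def\la{\lambda}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\lra{\longrightarrow}
\def\lan{\big\langle}
\def\ran{\big\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Enumeration of Multi-Nodal Rational Curves\\ in Projective Spaces}
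\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For every $n$ and $\de$, we show that the $\de$-nodal rational curves of degree $d\ge2\de-1$ in $\P^n$ that meet general constraints are counted by one finite formula, independent of $d$, in genus-zero tautological intersection numbers. We give closed formulas for two nodes and for one ordinary point of any multiplicity.
\end{abstract}

\tableofcontents

\section{Introduction}

Some of the oldest questions in algebraic geometry ask how many curves of a given type in $\P^n$ meet a given collection of subvarieties. For rational curves with no prescribed singularities, the answer was found in \cite{KM} and \cite{RT}. Each node imposes $n-2$ further conditions. Thus, let $\mu=(\mu_1,\ldots,\mu_N)$ be a tuple of subvarieties of $\P^n$ such that
\begin{equation}\label{dim_e}
\codim\mu\equiv\sum_{l=1}^N\codim\mu_l-N=d(n+1)+n-3-\de(n-2).
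\end{equation}
Throughout the paper, the constraints $\mu_l$ have codimension at least two and are in general position, i.e.~are moved by general projective transformations. Let $n_d^{(\de)}(\mu)$ be the number of irreducible rational degree-$d$ curves that meet every $\mu_l$, counted with a choice of $\de$ simple nodes. If $n\ge3$ and $d\ge\max(2\de-1,\de+3)$, these curves have no other singular points, so there is no choice to make; see Proposition~\ref{count_prp}.

Zinger \cite{Z1} expressed $n_d^{(1)}(\mu)$, for every $n$, in terms of tautological intersection numbers on spaces of stable rational maps, with coefficients that do not depend on $d$ or $\mu$. Our first result extends this to any number of nodes.

\begin{thm}\label{all_thm}
Suppose $n\ge2$, $\de\ge1$, and $m=2\de$. There exist polynomials $P_\ga$ with rational coefficients, indexed by the finitely many truncated trees $\ga$ with $m$ legs and at most $n\de$ edges, such that
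\begin{equation}\label{all_e}
n_d^{(\de)}(\mu)=\frac1{2^\de\,\de!}\sum_\Ga\frac1{|\Aut\Ga|}
\lan P_{\underline\Ga}(a,\psi)\,\cH_\mu,[M_\Ga]\ran
\end{equation}
for all $d\ge2\de-1$ and all $\mu$ satisfying \eqref{dim_e}. The sum is over the degree-$d$ trees $\Ga$ with $m$ legs and at most $n\de$ edges.
\end{thm}

Here $M=\Mbar_{0,m}(\P^n,d)$ is the moduli space of stable rational maps, with universal curve $\pi$ and universal map $f$, and
$$a_j=\ev_j^*c_1\big(\cO_{\P^n}(1)\big),\qquad \cH_\mu=\prod_{l=1}^N\pi_*f^*[\mu_l].$$
A \emph{degree-$d$ tree} $\Ga$ is the dual graph of an element of $M$. It has legs $1,\ldots,m$, and its vertices carry degrees $d_v\ge0$ with sum $d$. The space $M_\Ga$ consists of tuples of stable maps, one for each vertex, that agree at the two ends of each edge. It comes with a gluing map $\iota_\Ga\colon M_\Ga\to M$. The \emph{truncated tree} $\underline\Ga$ is obtained by replacing each $d_v$ with $\min(d_v,m-1)$. The polynomial $P_\ga$ is invariant under $\Aut\ga$. Its variables are $a_1,\ldots,a_m$ and the cotangent classes $\psi$ at the legs and half-edges. The intersection numbers in \eqref{all_e} are computed by the algorithm of \cite{P}; see Subsection~\ref{pl_subs}.

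The bound $d\ge2\de-1$ cannot be lowered in general. If $3\le\de\le n$ and $d=2\de-2$, the number $n_d^{(\de)}(\mu)$ is infinite for linear constraints of codimension two; see Section~\ref{count_sec}.

For two nodes, and for one multiple point, we obtain closed formulas. Let $h_k$ denote the sum of all degree-$k$ monomials in its arguments.

\begin{thm}\label{two_thm}
Suppose $n\ge2$, $d\ge3$, $m=4$, and $\mu$ satisfies \eqref{dim_e} with $\de=2$. Then
$$n_d^{(2)}(\mu)=\frac18\Big\langle h_n(\la_1,\la_2)\Big(h_n(\la_3,\la_4)+\ve\,h_{n-1}(\la_1,\la_3,\la_4)\Big)\cH_\mu,\big[\tM\big]\Big\rangle.$$
\end{thm}

\begin{thm}\label{mult_thm}
Suppose $n,m\ge2$, $d\ge m+1$, and $\codim\mu=d(n+1)+n-3+m-n(m-1)$. The number of rational degree-$d$ curves that meet the constraints $\mu$, counted with a choice of an ordinary $m$-fold point, is
$$\frac1{m!}\sum_{\substack{k_1+\ldots+k_m=n\\ k_j\ge0}}\lan\la_1^{n-k_1}\cdots\la_m^{n-k_m}\,\cH_\mu,\big[\tM\big]\ran.$$
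\end{thm}

An \emph{ordinary $m$-fold point} consists of $m$ smooth branches with distinct tangent lines. The classes $\la_j$ and $\ve$ are defined by distances in trees. Give each edge $e$ of a degree-$d$ tree a length $t_e\ge0$. Let $\rho$ be the resulting distance between vertices, with each leg identified with its vertex. A list $(y_1,\ldots,y_r)$ of vertices is \emph{admissible} if every vertex $v$ occurs in it at most $d_v$ times. For a nonempty subset $J$ of $[m]=\{1,\ldots,m\}$, put
\begin{equation}\label{phi_e}
\vp_J=\frac12\min\Big(\sum_{j\in J}\sum_k\rho(j,y_k)-\sum_{\substack{i,j\in J\\ i<j}}\rho(i,j)-\sum_{k<l}\rho(y_k,y_l)\Big),
\end{equation}
where the minimum is over the admissible lists of length $|J|-1$. Let $\vp_\emptyset=0$. For example, $\vp_{12}$ is the distance from the path joining the legs $1$ and $2$ to the nearest vertex of positive degree.

If $m=4$, let $j\mapsto j'$ interchange $1$ with $2$ and $3$ with $4$. For $i\in\{1,2\}$, $j\in\{3,4\}$, and vertices $y,y'$, put $\theta_{ij}(y,y')=\rho(i,j)+\rho(j',y)+\rho(y',i')$ and
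\begin{equation}\label{kappa_e}
\begin{split}
2\ka_{y,y'}={}&\sum_{j=1}^4\big(\rho(j,y)+\rho(j,y')\big)-\rho(1,2)-\rho(3,4)-\rho(y,y')\\
&-\min_{i\in\{1,2\},\,j\in\{3,4\}}\max\big(\theta_{ij}(y,y'),\theta_{i'j'}(y',y)\big).
\end{split}
\end{equation}
Let $\ka$ be the minimum of $\ka_{y,y'}$ over the admissible pairs $(y,y')$. The functions $\vp_J$ and $\ka$ are piecewise linear in the lengths $t_e$. They define divisors on a blowup $\tM$ of $M$ along boundary strata, and
\begin{equation}\label{la_e}
\la_j=a_j-\vp_{[j]}+\vp_{[j-1]},\qquad \ve=\vp_{[4]}-\ka.
\end{equation}
Formula \eqref{push_e} below rewrites Theorems~\ref{two_thm} and~\ref{mult_thm} as sums over trees, with explicit coefficients.

The case $m=2$ of Theorem~\ref{mult_thm} computes the number $n_d^{(1)}(\mu)$ of \cite{Z1}. If $n=2$, Theorem~\ref{two_thm} must give $\binom g2$ times the number of rational curves through $\mu$, where $g=\binom{d-1}2$. Both comparisons are made in Subsection~\ref{ex_subs}.

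The formula of \cite{Z1} rests on Ionel's work \cite{I} on genus-one curves with a fixed complex structure. One-nodal curves in $\P^3$ are also counted by Ran \cite{R}, and Nguyen \cite{N} adds tangency conditions. In \cite{Z2}, Zinger counts rational curves with a cusp in $\P^n$, and with a triple point or a tacnode in $\P^3$. He also describes a procedure that applies, case by case, to other singularities, including $m$-fold points. Plane rational curves with an $m$-fold point are counted in \cite{BCCMP}, and multiple points at \emph{fixed} positions in $\P^n$ are studied in \cite{G}. We know of no earlier formula for $n_d^{(\de)}(\mu)$ with $\de\ge2$ and $n\ge3$. Theorem~\ref{all_thm} resembles the existence of universal multi-singularity polynomials \cite{Ka,O}. Those polynomials are enumerative for suitably generic maps, whereas the universal stable map has contracted and multiply covered components.

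The curves we count lie in the locus of $M$ where $\ev_{2i-1}=\ev_{2i}$ for all $i$. This locus has other irreducible components. For $\de=1$ they come from contracted spheres. For larger $\de$ they also come from multiple covers and from subcurves with special hyperplane sections, such as plane quartics. Raising $d$ does not remove them, since a subcurve of low degree can be attached to one of high degree. Our proof does not list these components. We blow up $M$ so that the image $\La$ of the evaluation map from $\pi_*f^*\cO(1)$ to the marked points becomes a vector bundle. Blowing up to make such sheaves locally free is an idea of \cite{VZ,HL,CMMP}. In our genus-zero setting, the relevant minors are Cauchy determinants, which makes the blowup explicit. Proposition~\ref{str_prp} expresses the class of the desired component in terms of a cycle in a Grassmann bundle of $\La^*$. In Section~\ref{comp_sec} we compute this class in two cases. In Section~\ref{deg_sec} we degenerate the cycle to one that does not depend on $d$.

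The three theorems follow from Propositions~\ref{comp_prp}, \ref{univ_prp}, and~\ref{count_prp}. The polynomials $P_\ga$ come from a finite construction that does not involve $d$, but we do not have a closed expression for them if $\de\ge3$. With two nodes, the only correction needed is a divisor, described by $\ka$. With more nodes, our method would require corrections of higher codimension, and we leave their computation open.

\section{Background}\label{back_sec}

\subsection{Notation}\label{not_subs}

We work over $\C$, and all Chow groups have rational coefficients. Let $V=\C^{n+1}$. We always assume that $m\ge2$ and $d\ge m-1$. The stack $M$ is smooth and irreducible. The complement of the locus $M^\circ$ of maps with smooth domain is a normal crossings divisor; see \cite{FP}. Denote the marked points by $x_1,\ldots,x_m$, and put
$$L=f^*\cO(1),\qquad L_j=x_j^*L,\qquad E=\pi_*L.$$
The sheaf $E$ is a vector bundle of rank $d+1$, and $f$ is given by a section of $E\otimes V$.

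Let $\cP$ be a partition of $[m]$ into blocks of size at least two, and let $\de=m-|\cP|$. Denote by $X_\cP^\circ\subset M^\circ$ the locus where $f(x_i)=f(x_j)$ whenever $i$ and $j$ lie in the same block. Let $X_\cP$ be its closure in $M$. Nodes correspond to blocks of size two.

Let $\fM_d$ be the stack of prestable $m$-pointed rational curves with a degree $d_v\ge0$ on each component, such that the total degree is $d$ and every component of degree zero has at least three special points. Let $\fM$ be the analogous stack with degrees in $\{0,\ldots,m-1\}$, with addition truncated at $m-1$, and with total degree $m-1$. Both are \'etale over the stack of prestable curves; see \cite{C,BS}. The forgetful map $M\to\fM_d$ is smooth, and the truncation $\fM_d\to\fM$ is \'etale.

A \emph{chart} is a variety $B$ with a smooth morphism to the stack of prestable rational curves with marked points $x_1,\ldots,x_m,y_1,\ldots,y_d$, such that counting the points $y_k$ on each component defines a morphism to $\fM_d$. The charts form a smooth cover of $\fM_d$. After shrinking $B$, choose functions $g_k$ on the universal curve so that $1,g_k$ is a basis of $\pi_*\cO(y_k)$. Since $R^1\pi_*\cO=0$, the functions $1,g_1,\ldots,g_d$ form a basis of
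$$E_B=\pi_*\cO(y_1+\ldots+y_d).$$
A line bundle on a family of rational curves is determined by its multidegree, up to a pullback from the base. Thus, $M\times_{\fM_d}B$ is the open subset of $\P(E_B\otimes V)$ consisting of the tuples without base points. On this subset, $L$ is $\cO(y_1+\ldots+y_d)$ twisted by the hyperplane bundle.

\subsection{Piecewise Linear Functions}\label{pl_subs}

The edge lengths of a tree $\Ga$ range over an orthant $\sigma_\Ga$, whose faces correspond to contractions of edges. The functions $\vp_J$ and $\ka$ are compatible with contractions and automorphisms of trees. They depend only on the truncated tree, as they involve lists of length at most $m-1$.

Choose compatible projective unimodular subdivisions of the orthants so that these functions are linear on every cone. Such subdivisions define a projective birational morphism $b\colon\tM\to M$ from a smooth stack, which is an isomorphism over $M^\circ$. They also define a modification $\widetilde B$ of every chart. The boundary divisors $Z$ of $\tM$ correspond to the rays. If $\vp$ is linear on every cone, we write $\vp(Z)$ for its value at the primitive vector of the ray, and $\vp$ for the divisor $\sum\vp(Z)Z$.

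If this primitive vector $(t_e)$ lies in the interior of $\sigma_\Ga$, then $\ord_Z$ is the monomial valuation, at the generic point of the stratum of $\Ga$, that gives weight $t_e$ to the smoothing parameter of the node $e$. Consider a sum of two terms, each a unit times a Laurent monomial in the smoothing parameters. Its order along $Z$ is the smaller of the two orders, unless the monomials are equal and the ratio of the terms is identically $-1$ on the stratum.

The rest of this subsection explains how to evaluate our formulas and is not used in their proofs. Let $\Phi$ be a polynomial in the above functions. If $\Ga$ has $k$ edges, put
$$\Phi_\Ga=\prod_et_e\cdot\sum_\tau\frac{\Phi|_\tau}{u_{\tau,1}\cdots u_{\tau,k}},$$
where $\tau$ runs over the maximal cones in $\sigma_\Ga$ and $u_{\tau,1},\ldots,u_{\tau,k}$ is the basis dual to the primitive vectors of $\tau$. This is a polynomial in the $t_e$. Discard its monomials that are not divisible by $\prod t_e$, divide by $\prod t_e$, and call the result $\Phi_\Ga'$. By Brion's push-forward formula \cite{B} and the correspondence between piecewise polynomials and boundary classes \cite{MPS},
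\begin{equation}\label{push_e}
b_*\Phi=\sum_\Ga\frac1{|\Aut\Ga|}\,\iota_{\Ga*}\Big(\Phi_\Ga'\big|_{t_e=-\psi_e-\psi_e'}\Big),
\end{equation}
where $\psi_e$ and $\psi_e'$ are the cotangent classes at the two ends of $e$.

On $M_\Ga$, each factor of $\cH_\mu$ is the sum of the corresponding classes of the vertices. The K\"unneth decomposition of the diagonal of $\P^n$ therefore reduces every term in \eqref{all_e} to numbers of the form
\begin{equation}\label{desc_e}
\Big\langle\prod_i\psi_i^{k_i}a_i^{l_i}\cdot\cH_{\mu'},\big[\Mbar_{0,r}(\P^n,d')\big]\Big\rangle,\qquad \mu'\subset\mu.
\end{equation}
After a marked point is added for each constraint, these are top intersections of divisors, which are computed in \cite{P}.

\subsection{A Structural Description}

Fix a chart $B$ and an affine coordinate $z$ on the generic fiber of its universal curve. We use the same letter for a marked point and for its coordinate, and write $g_k=c_k/(z-y_k)+\text{const}$. Consider a product
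$$Q=\pm\prod_kc_k^{\nu_k}\prod_{\{u,u'\}}(u-u')^{w(u,u')}$$
over the pairs of distinct marked points. We call $Q$ \emph{balanced} if $\sum_{u'}w(x_j,u')=0$ for all $j$ and $2\nu_k+\sum_{u'}w(y_k,u')=0$ for all $k$.

\begin{lmm}\label{bal_lmm}
A balanced product $Q$ is locally a unit times a Laurent monomial in the smoothing parameters. Its order along a boundary divisor $Z$ of $\widetilde B$ is the value at $Z$ of
$$-\frac12\sum_{\{u,u'\}}w(u,u')\rho(u,u').$$
\end{lmm}

\begin{proof}
Balancing makes $Q$ invariant under M\"obius changes of $z$. Thus, $Q$ is a unit wherever the curve is smooth. Near a general point of a boundary divisor $\{t=0\}$ of $B$, choose $z$ so that $z$ is a coordinate on the first component and $z/t$ is a coordinate on the second, with finite values at the marked points. Then $u-u'$ has order one if both points are on the second component, and order zero otherwise. Similarly, $c_k$ has order one if $y_k$ is on the second component, and order zero otherwise. Adding the balancing conditions for the points on the second component, we find that the order of $Q$ is $-\frac12\sum w(u,u')$, summed over the pairs separated by the node. Multiplying by $t_e$ and summing over the edges gives the claim.
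\end{proof}

For $J\subset[m]$, let $\La_J$ be the image of the evaluation map $E\to\bigoplus_{j\in J}L_j$ on $\tM$.

\begin{lmm}\label{La_lmm}
The sheaf $\La_J$ is locally free of rank $|J|$, and $\det\La_J=\big(\bigotimes_{j\in J}L_j\big)(-\vp_J)$.
\end{lmm}

\begin{proof}
In a chart, the evaluation map is the matrix with rows $(1,g_1(x_j),\ldots,g_d(x_j))$, $j\in J$. By column operations, its ideal of maximal minors is generated by the minors that contain the first column. These are indexed by the subsets $Y\subset[d]$ of size $|J|-1$. By Cauchy's formula, they equal
$$\pm\prod_{k\in Y}c_k\cdot\frac{\prod_{i<j}(x_i-x_j)\prod_{k<l}(y_k-y_l)}{\prod_{j,k}(x_j-y_k)},\qquad i,j\in J,\quad k,l\in Y.$$
These products are balanced, and Lemma~\ref{bal_lmm} identifies their orders with the linear functions whose minimum is taken in \eqref{phi_e}. On each cone, one of these functions is the smallest. Thus, the ideal of maximal minors on $\widetilde B$ is $\cO(-\vp_J)$ and is locally generated by one minor. By Cramer's rule, the columns of this minor form a basis of the image.
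\end{proof}

Put $W_J=\La_J^*$, $\La=\La_{[m]}$, and $W=W_{[m]}$. The surjections $E\to\La\to\La_J$ make $W_J\subset W\subset E^*$ subbundles. By comparing determinants, we obtain exact sequences
\begin{equation}\label{seq_e}
0\lra L_j(-D_j)\lra\La_{[j]}\lra\La_{[j-1]}\lra0,\qquad D_j=\vp_{[j]}-\vp_{[j-1]}.
\end{equation}
In particular, $\la_1,\ldots,\la_j$ are Chern roots of $\La_{[j]}$.

Let $p\colon\Gr(\de,W)\to M$ be the projection from the Grassmann bundle, and let $S$ be the tautological subbundle. Over $M^\circ$, we have $W=\bigoplus L_j^*$. Denote by $\Si^\circ$ the locus over $M^\circ$ of the subspaces $\bigoplus_{J\in\cP}S_J$, where $S_J$ is a hyperplane in $W_J$. Let $\Si$ be its closure in $\Gr(\de,W)$.

\begin{prp}\label{str_prp}
With notation as above, $[X_\cP]=p_*\big(c_\de(S^*)^{n+1}\cap[\Si]\big)$ in $A^{n\de}(M)$.
\end{prp}

\begin{proof}
The map $f$ gives a homomorphism $E^*\to V$, and so a section $s$ of $S^*\otimes V$ over $\Si$. Over a chart $B$, the same construction with $E_B$ in place of $E$ gives a variety $\Si_B$ over $\widetilde B$. Closures commute with smooth base change. Thus, $\Si\times_{\fM_d}B$ is an open subset of the projective bundle $\P(E_B\otimes V)$ over $\Si_B$. Since $E_B\to S^*$ is onto, $s$ cuts out a projective subbundle of codimension $\de(n+1)$. It follows that $s$ is a regular section, that its zero scheme is reduced, and that the part of the zero scheme over $M^\circ$ is dense in it.

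Over $M^\circ$, the homomorphism $W\to V$ takes $L_j^*$ isomorphically to the line $f(x_j)$. It vanishes on a hyperplane of $W_J$ if and only if the points $f(x_j)$ with $j\in J$ coincide, and then the hyperplane is unique. Thus, $p$ maps the zero scheme of $s$ birationally onto $X_\cP$.
\end{proof}

\section{Computations}\label{comp_sec}

\subsection{Intersection Theory}

This section establishes the two closed formulas at the level of cycle classes.

\begin{prp}\label{comp_prp}
(1) If $\cP$ has one block, then
$$[X_\cP]=b_*\sum_{k_1+\ldots+k_m=n}\la_1^{n-k_1}\cdots\la_m^{n-k_m}.$$
(2) If $\cP=\{\{1,2\},\{3,4\}\}$, then
$$[X_\cP]=b_*\Big(h_n(\la_1,\la_2)\big(h_n(\la_3,\la_4)+\ve\,h_{n-1}(\la_1,\la_3,\la_4)\big)\Big).$$
\end{prp}

The second part depends on the next lemma, which is proved in Subsection~\ref{comb_subs}. Let $F_1=\P(W_{12})$, with tautological line $S_1\subset W_{12}$.

\begin{lmm}\label{ord_lmm}
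For every boundary divisor $Z$ of $\tM$, the homomorphism $S_1\otimes\det W_{34}\to\bigwedge^3W$ vanishes along the preimage of $Z$ in $F_1$ to order exactly $(\ka-\vp_{12}-\vp_{34})(Z)$.
\end{lmm}

\begin{proof}[Proof of Proposition~\ref{comp_prp}]
(1) In this case, $\Si$ is all of $\Gr(m-1,W)$. The push-forward formula for this projective bundle takes $c_{m-1}(S^*)^{n+1}$ to the polynomial
$$\sum_{i=1}^m\prod_{j\ne i}\frac{\la_j^{n+1}}{\la_j-\la_i}=(\la_1\cdots\la_m)^n\,h_n(\la_1^{-1},\ldots,\la_m^{-1}).$$
The claim follows from Proposition~\ref{str_prp}.

(2) Let $F=\P(W/S_1)\to F_1$. This space parametrizes the flags $S_1\subset S\subset W$ with $S_1\subset W_{12}$. Put $\xi=c_1(S_1^*)$ and $\zeta=c_1((S/S_1)^*)$. The determinant of $S\oplus W_{34}\to W$ is a section of a line bundle with first Chern class
$$\xi+\zeta+c_1(\La_{34})-c_1(\La)=\xi+\zeta-a_1-a_2+\vp_{[4]}-\vp_{34}.$$
Over $M^\circ$, its zero scheme is $\P(W_{12})\times_{M^\circ}\P(W_{34})=\Si^\circ$. The closure $\Si'$ of this locus in $F$ maps birationally onto $\Si$. The other components of the zero scheme are preimages of boundary divisors of $\tM$. Since the determinant is linear in $S/S_1$, their multiplicities are given by Lemma~\ref{ord_lmm}. Subtracting them, we obtain
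$$[\Si']=\xi+\zeta-\la_1-\la_2+\ve.$$
By Proposition~\ref{str_prp}, $[X_\cP]$ is the push-forward of $\xi^{n+1}\zeta^{n+1}[\Si']$.

On $F_1$, we have $(\xi-\la_1)(\xi-\la_2)=0$ and $\la_1^{n+1}=a_1^{n+1}=0$. Therefore $\xi^{n+1}(\xi-\la_2)=0$, and $\xi$ may be replaced by $\la_2$ in any factor that multiplies $\xi^{n+1}$. The push-forward of $\zeta^{k+2}$ to $F_1$ is the degree-$k$ part of $(1-\xi)/\prod_j(1-\la_j)$. After the replacement, it becomes $h_k(\la_1,\la_3,\la_4)$. Thus, our class pushes forward to
\begin{multline*}
\xi^{n+1}\big(h_n(\la_1,\la_3,\la_4)+(\ve-\la_1)h_{n-1}(\la_1,\la_3,\la_4)\big)\\
=\xi^{n+1}\big(h_n(\la_3,\la_4)+\ve\,h_{n-1}(\la_1,\la_3,\la_4)\big)
\end{multline*}
on $F_1$. Finally, the push-forward of $\xi^{n+1}$ to $\tM$ is $h_n(\la_1,\la_2)$.
\end{proof}

\subsection{Combinatorics}\label{comb_subs}

In a chart with $m=4$, put
$$\Delta_{kl}=\big(g_k(x_1)-g_k(x_2)\big)\big(g_l(x_3)-g_l(x_4)\big)-\big(g_l(x_1)-g_l(x_2)\big)\big(g_k(x_3)-g_k(x_4)\big).$$

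\begin{lmm}\label{hex_lmm}
If $k\ne l$ and $Z$ is a boundary divisor of $\widetilde B$, then $\ord_Z\Delta_{kl}=\ka_{y_k,y_l}(Z)$.
\end{lmm}

\begin{proof}
(1) Write $y=y_k$ and $y'=y_l$. Direct expansion gives
\begin{gather*}
\Delta_{kl}=\pm\frac{c_kc_l(x_1-x_2)(x_3-x_4)(y-y')}{\prod_{r=1}^4(x_r-y)(x_r-y')}\,(R_++R_-),\qquad\text{where}\\
R_+=(x_i-x_j)(x_{j'}-y)(y'-x_{i'}),\qquad R_-=(x_{i'}-x_{j'})(x_j-y')(y-x_i),
\end{gather*}
for each of the four choices of $i\in\{1,2\}$ and $j\in\{3,4\}$. The sum $R_++R_-$ does not depend on this choice. Its vanishing is the classical condition for the three \emph{pairs} $\{x_1,x_2\}$, $\{x_3,x_4\}$, $\{y,y'\}$ to be in involution, which also defines the Keel--Vermeire divisor \cite{V}.

Each choice writes $\Delta_{kl}$ as a sum of two balanced products, so that $\ord_Z\Delta_{kl}$ is at least the smaller of their orders. By Lemma~\ref{bal_lmm}, the best of these four lower bounds is $\ka_{y,y'}(Z)$. It remains to find one choice for which no cancellation occurs.

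(2) The factors of $R_+$ and $R_-$ correspond to alternate sides of the hexagon
$$x_i,\ x_j,\ y',\ x_{i'},\ x_{j'},\ y.$$
The four choices give all the hexagons in which the two points of each pair are opposite. Let $\Ga$ be the tree of the stratum dominated by $Z$. Each edge of $\Ga$ splits the six points into two sets. We ignore the splittings in which one set has fewer than two points.

Suppose an edge splits off two points from different pairs. Choose a hexagon in which they are adjacent. Suppose instead that an edge splits off a pair together with a third point. Then choose any hexagon. In both cases, exactly one side of the hexagon joins two of the points split off. Thus, $R_+/R_-$ has order $\pm1$ in the smoothing parameter of this edge. The two monomials differ, and there is no cancellation.

(3) Otherwise, every splitting either splits off a pair or separates all three pairs. The ratio $R_+/R_-$ is a rational function on $\Mbar_{0,6}$. The stratum of $B$ dominates the stratum of $\Mbar_{0,6}$ given by these splittings. It is enough to choose the hexagon so that the ratio is a unit along the latter stratum and is not identically $-1$ on it.

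A splitting that separates all three pairs cannot occur in the same tree with a different such splitting, or with one that splits off a pair. If it occurs, choose a hexagon in which the three points on one side are consecutive. The ratio then restricts on $\mathcal M_{0,4}\times\mathcal M_{0,4}$ to a product of two cross-ratios, up to sign, and is not constant. In the remaining case, only pairs are split off. The closure of the stratum contains the point of $\Mbar_{0,6}$ at which all three pairs are split off. At this point, $R_+/R_-$ is regular and equals $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ord_lmm}]
We work in a chart, near a general point of $Z=\{t=0\}$. Let $e_j\in E_B^*$ be the evaluation of functions at $x_j$. By the proof of Lemma~\ref{La_lmm}, the bundles $W_{12}$ and $W_{34}$ have bases
$$e_1,\quad w=t^{-\vp_{12}(Z)}(e_1-e_2)\qquad\text{and}\qquad e_3,\quad w'=t^{-\vp_{34}(Z)}(e_3-e_4).$$
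The vector $w$ spans the line in $W_{12}$ that annihilates the section $1$ of $\cO(y_1+\ldots+y_d)$. The points $y_k$ vary freely in a chart, so this section runs over an open subset of the complete linear system. As $E\to\La_{12}$ is onto, taking the annihilator in $W_{12}$ is a linear projection from this open subset to $\P(W_{12})$, and is smooth. Thus, we may compute the generic order of vanishing at the line spanned by $w$. It is the order of $w\wedge e_3\wedge w'$ in $\bigwedge^3E_B^*$.

Since $e_3(1)=1$ and $w(1)=w'(1)=0$, this is also the order of $w\wedge w'$. The nonzero coordinates of $(e_1-e_2)\wedge(e_3-e_4)$ are the functions $\Delta_{kl}$. By Lemma~\ref{hex_lmm}, the smallest of their orders is $\ka(Z)$.
\end{proof}

\subsection{Two Comparisons}\label{ex_subs}

Let $m=2$. The two evaluation maps agree on the support of $\vp_{12}$, and so
$$h_n(\la_1,\la_2)=h_n(a_1,a_2)+\sum_{l=0}^{n-1}\binom{n+1}la_1^l(-\vp_{12})^{n-l}.$$
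The first term is the pullback of the diagonal of $\P^n$. By the composition law of \cite{RT}, it contributes the invariant $\text{RT}_{1,d}(\mu_1;\mu_2,\ldots,\mu_N)$. The sum therefore contributes the term $-CR_1(\mu)$ of \cite[Theorem~1.1]{Z1}. Suppose both legs lie on a vertex of degree zero, joined to $k$ leaves of positive degree. Then $\vp_{12}=\min(t_1,\ldots,t_k)$, and \eqref{push_e} assigns the polynomial $-h_{r-k}(\psi_e+\psi_e')$ to $(-\vp_{12})^r$. These polynomials are the counterparts of the classes $\eta_l$ of \cite{Z1}.

Now let $n=2$ and $m=4$, and let $\mu$ consist of $3d-1$ points. The class $\cH_\mu$ is $n_d$ times the class of a general fiber of $\tM\to\Mbar_{0,0}(\P^2,d)$, where $n_d$ is the number of rational curves through $\mu$. This fiber is a blowup of $(\P^1)^4$. Let $u_j$ be the point class on the $j$-th factor. The divisor $\vp_J$ is the pullback of the sum of the diagonals $\{x_i=x_j\}$ with $i,j\in J$. The divisor of Lemma~\ref{ord_lmm} is exceptional over $(\P^1)^4$, since two chords coincide only in codimension two. Thus, we may substitute
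$$\la_j=(d-j+1)u_j-\sum_{i<j}u_i,\qquad \ve=2(u_1+u_2+u_3+u_4).$$
The first factor in Theorem~\ref{two_thm} becomes $(d-1)(d-2)u_1u_2=2g\,u_1u_2$. Modulo $u_1$ and $u_2$, the second becomes
$$\big((d-3)(d-4)+4(d-3)\big)u_3u_4=(2g-2)\,u_3u_4.$$
We obtain $n_d^{(2)}(\mu)=\binom g2n_d$, as required.

\section{Independence of the Degree}\label{deg_sec}

\subsection{Summary}

\begin{prp}\label{univ_prp}
For every $n$ and every partition $\cP$ as in Subsection~\ref{not_subs}, there exist polynomials $P_\ga$, indexed by the truncated trees with at most $n\de$ edges, such that
\begin{equation}\label{univ_e}
[X_\cP]=\sum_\Ga\frac1{|\Aut\Ga|}\,\iota_{\Ga*}P_{\underline\Ga}(a,\psi)\in A^{n\de}\big(\Mbar_{0,m}(\P^n,d)\big)\qquad\text{for all }d\ge m-1.
\end{equation}
\end{prp}

The maps whose domains have more than $n\de$ nodes form a subset of codimension greater than $n\de$. Removing it does not change $A^{n\de}(M)$. \emph{In this section, we remove all such curves from $M$, from $\fM$, and from the spaces over them.} The stack $\fM$ is then of finite type. We choose the subdivisions of Subsection~\ref{pl_subs} for the truncated trees. They define a projective morphism $\widetilde\fM\to\fM$, and we take $\tM=M\times_\fM\widetilde\fM$ for every $d$. The proofs of Lemma~\ref{La_lmm} and Proposition~\ref{str_prp} are local and apply without change.

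Let $\T=(\C^*)^m$, and let $\mathcal L_1,\ldots,\mathcal L_m$ be the standard line bundles on the classifying stack $B\T$. The bundles $L_j$ define a smooth morphism
\begin{equation}\label{class_e}
M\lra\fM\times B\T,
\end{equation}
whose target does not depend on $d$. Lemma~\ref{limit_lmm} replaces $\Si$ with a cycle pulled back from a space over this target. Lemma~\ref{strata_lmm} shows that such cycles give classes of the form \eqref{univ_e}.

\subsection{A Torus-Invariant Limit}

Let $B\to\widetilde\fM$ be a smooth morphism from a variety, and let $o\in B$. \'Etale locally near $o$, choose disjoint sections $y_k$, away from the nodes and the points $x_j$, so that their numbers on the components of the fiber over $o$ truncate to the given degrees. Let $\La_B\subset\cO_B^m$ be the image of $\pi_*\cO(\sum y_k)$ under evaluation at $x_1,\ldots,x_m$.

\begin{lmm}\label{model_lmm}
Near $o$, the submodule $\La_B$ is independent of these choices, including the total number of sections, up to the action of a morphism $B\to\T$.
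\end{lmm}

\begin{proof}
Two choices with the same multidegree give locally isomorphic line bundles. An isomorphism between them changes the trivializations at the points $x_j$ by units. Thus, it is enough to show that $y_m$ can be dropped if $y_1,\ldots,y_m$ lie on one component of the fiber over $o$.

The pencil $\cO(y_1)$ maps the family to $\P^1\times B$. It is an isomorphism on this component and contracts the others. Choose a coordinate $z$ on $\P^1$ that is finite at all the sections. Near $o$, the function
$$\prod_{j=1}^m\frac{z-z(x_j)}{z-z(y_j)}$$
has simple poles with invertible residues along $y_1,\ldots,y_m$, has no other poles, and vanishes along every $x_j$. It can replace $g_m$ in the basis of $\pi_*\cO(\sum y_k)$, and it contributes nothing to $\La_B$.
\end{proof}

The units in this lemma cannot be ignored, since the bundles $L_j$ depend on the untruncated degrees. We remove their effect by passing to a $\T$-invariant cycle.

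\begin{lmm}\label{limit_lmm}
There exists a cycle $\Xi$ on the Grassmann bundle $\Gr\big(\de,\bigoplus_j\mathcal L_j^*(D_j)\big)$ over $\widetilde\fM\times B\T$ with the following property. For every $d\ge m-1$, the class $[X_\cP]$ is the push-forward to $M$ of $c_\de(S^*)^{n+1}\cap\Xi_d$, where $\Xi_d$ is the pullback of $\Xi$ by \eqref{class_e}.
\end{lmm}

\begin{proof}
(1) On $\tM$, put
$$\La^{(j)}=\La_{[j]}\oplus\bigoplus_{i>j}L_i(-D_i)\subset\bigoplus_{i=1}^mL_i.$$
Thus, $\La^{(m)}=\La$ and $\La^{(1)}=\bigoplus L_i(-D_i)$. Starting with $\Si^{(m)}=[\Si]$, we construct cycles $\Si^{(j)}$ on $\Gr(\de,\La^{(j)*})$ by descending induction.

Let $\tau$ be the coordinate on $\mathbb A^1$, and let $\tau_j$ be the endomorphism of $\bigoplus L_i$ that multiplies the $j$-th summand by $\tau$. On $\tM\times\mathbb A^1$, consider the subsheaf
$$\La'=\tau_j\big(\La^{(j)}\big)+L_j(-D_j).$$
By \eqref{seq_e}, a local basis of $\La^{(j)}$ consists of lifts of a basis of $\La_{[j-1]}$ and of generators of the bundles $L_i(-D_i)$ with $i\ge j$. Multiplying the $j$-th entries of the lifts by $\tau$, we obtain a basis of $\La'$. Thus, $\La'$ is a vector bundle that restricts to $\La^{(j)}$ at $\tau=1$ and to $\La^{(j-1)}$ at $\tau=0$.

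For $\tau\ne0$, the map $\tau_j\colon\La^{(j)}\to\La'$ is an isomorphism. Use it to transport $\Si^{(j)}\times\C^*$ to $\Gr(\de,\La'^*)$, and take the closure. Let $\Si^{(j-1)}$ be the intersection of this closure with the divisor $\{\tau=0\}$. Capping the closure with $c_\de(S^*)^{n+1}$ and pushing forward gives a class on $M\times\mathbb A^1$. Its restrictions to $\tau=0$ and $\tau=1$ are equal. Therefore Proposition~\ref{str_prp} holds with $\Si^{(1)}$ in place of $[\Si]$.

(2) We claim that $\Si^{(j)}$ is invariant under the $i$-th factor of $\T$ for all $i>j$. These factors commute with the passage from $\Si^{(j)}$ to $\Si^{(j-1)}$, so invariance under them persists. The $j$-th factor acts on $\La'$, covering the scaling of $\tau$, and preserves the transported cycle. Thus, it preserves $\Si^{(j-1)}$, which proves the claim. Scalars act trivially on the Grassmannian, so $\Si^{(1)}$ is invariant under all of $\T$. As $\T$ is connected, so is each component of $\Si^{(1)}$.

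(3) The same construction applies to each submodule $\La_B\subset\cO_B^m$ of Lemma~\ref{model_lmm}, and it commutes with smooth base change. It produces a $\T$-invariant cycle $\Xi_B$ on $\Gr\big(\de,\bigoplus\cO_B(D_j)\big)$. A morphism $u\colon B\to\T$ preserves the locus $\Si^\circ$ and commutes with every $\tau_j$. Thus, replacing $\La_B$ with $u\La_B$ replaces $\Xi_B$ with $u\,\Xi_B$, which equals $\Xi_B$ by invariance. By Lemma~\ref{model_lmm}, the cycles $\Xi_B$ are independent of all choices. They descend to a $\T$-invariant cycle over $\widetilde\fM$, i.e.~to a cycle $\Xi$ over $\widetilde\fM\times B\T$. In local trivializations of the bundles $L_j$, the sheaf $\La$ on $\tM$ is a pullback of $\La_B$, up to such units. Therefore $\Si^{(1)}=\Xi_d$.
\end{proof}

\subsection{Reduction to Boundary Strata}

For a truncated tree $\ga$, let $\fM_\ga\to\fM$ be the gluing map from the product of the stacks attached to its vertices. This map is finite; see \cite{BS}. Its pullback to $M$ is the disjoint union of the spaces $M_\Ga$, over all assignments of degrees to the vertices of $\ga$ that add up to $d$ and have the given truncations.

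Call a sequence of classes on the spaces $M$, one for each $d\ge m-1$, \emph{universal} if it is given by the right-hand side of \eqref{univ_e} with polynomials independent of $d$. By the previous paragraph, the push-forward of a monomial in $a$ and $\psi$ from $M\times_\fM\fM_\ga$ is universal. If $Z$ is a stack over $\fM\times B\T$, denote its pullback by \eqref{class_e} by $Z_d$. The next lemma is a variant of the stratification argument used by Bae and Schmitt \cite{BS} to show that the Chow rings of the stacks of prestable rational curves are tautological.

\begin{lmm}\label{strata_lmm}
Let $Z$ be an integral stack with a proper representable morphism to $\fM_\ga\times B\T$ and a relatively ample line bundle. Let $N_1,\ldots,N_k$ be line bundles on $Z$, and let $\Psi$ be a monomial in the classes $a$ and $\psi$ of $\ga$. The push-forwards to $M$ of
$$\Psi\,c_1(N_1)\cdots c_1(N_k)\cap[Z_d]$$
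form a universal sequence.
\end{lmm}

\begin{proof}
(1) Let $\ga'$ be the truncated tree of the curve at the generic point of $Z$. Replace $Z$ with a reduced irreducible component of $Z\times_{\fM_\ga}\fM_{\ga'}$ that dominates it. This multiplies our classes by a positive integer independent of $d$. Thus, we may assume that $\ga'=\ga$.

The open substack of $\fM_\ga\times B\T$ over which the curves at the vertices are smooth is $\Omega\times BA$. Here $\Omega$ is the product of the spaces $\mathcal M_{0,r}$ for the vertices of valence $r\ge3$. It is an affine open subset of an affine space. The group $A$ is the product of $\T$ and of the automorphism groups of the one- and two-pointed spheres at the other vertices. It is connected and solvable. Its characters are generated by the bundles $\mathcal L_j$ and the cotangent lines at the special points.

(2) Suppose $k>0$. Over $\Omega\times BA$, the stack $Z$ is a quotient $[Z^\circ/A]$, where $Z^\circ$ is a variety projective over $\Omega$. If $N$ is a high power of the relatively ample bundle, both $N$ and $N\otimes N_k$ have nonzero sections over $Z^\circ$. By the Lie--Kolchin theorem, each of them has a nonzero section that is an eigenvector for $A$. The ratio of these two sections is a nonzero rational section of $N_k\otimes\chi$ over $Z$, where $\chi$ is a product of powers of the bundles $\mathcal L_j$ and of cotangent lines. Let $\sum r_iZ_i$ be its divisor. Since $Z_d\to Z$ is smooth,
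$$c_1(N_k)\cap[Z_d]=\sum_ir_i[(Z_i)_d]-c_1(\chi)\cap[Z_d]\qquad\text{for all }d.$$
This reduces $k$ by one.

(3) Suppose $k=0$. The push-forward of $[Z]$ to $\fM_\ga\times B\T$ is a multiple, possibly zero, of the class of its image, and this identity is preserved by smooth base change. Thus, we may assume that $Z$ is the closure of $Z^\circ\times BA$ for a subvariety $Z^\circ\subset\Omega$. If $Z^\circ=\Omega$, then $Z=\fM_\ga\times B\T$ and the sequence is universal. Otherwise, $[Z^\circ]$ is rationally equivalent to zero in $\Omega$. Pull back the subvarieties and the rational functions realizing this equivalence to $\Omega\times BA$, and take closures. We obtain a rational equivalence, independent of $d$, between $[Z]$ and a cycle in the complement of $\Omega\times BA$. The generic trees of its components have more edges than $\ga$. No tree has more than $n\de$ edges, so descending induction on the number of edges completes the proof.
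\end{proof}

\begin{proof}[Proof of Proposition~\ref{univ_prp}]
Pass to the bundle of complete flags $S_1\subset\ldots\subset S_\de=S$, and put $\xi_i=c_1((S_i/S_{i-1})^*)$. The class $c_\de(S^*)^{n+1}$ is the push-forward of $\prod_i\xi_i^{\,n+1+\de-i}$. By Lemma~\ref{limit_lmm}, it remains to apply Lemma~\ref{strata_lmm}, with the one-vertex tree, to the preimages of the finitely many components of $\Xi$.
\end{proof}

\section{Comparison of Intersection Numbers and Curve Counts}\label{count_sec}

\subsection{Summary}

It remains to check that $X_\cP$ counts the intended curves. Let $\Aut\cP$ be the group of permutations of $[m]$ that preserve $\cP$. Its order is $2^\de\de!$ if $\cP$ consists of pairs, and $m!$ if $\cP$ has one block.

\begin{prp}\label{count_prp}
Suppose $n\ge2$ and $\codim\mu=\dim M-n\de$. Assume that $d\ge m+1$, or that $\cP$ consists of pairs and $d\ge m-1$. Then $\lan\cH_\mu,[X_\cP]\ran$ is $|\Aut\cP|$ times the number of rational degree-$d$ curves that meet the constraints, counted with a choice of distinct ordinary multiple points whose multiplicities are the sizes of the blocks of $\cP$. If $\cP$ consists of pairs, $n\ge3$, and $d\ge\de+3$, these curves have no other singular points.
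\end{prp}

Together with Proposition~\ref{univ_prp}, this proves Theorem~\ref{all_thm}. It also extends that theorem to any collection of ordinary multiple points, for $d\ge m+1$. Together with Proposition~\ref{comp_prp}, it proves Theorems~\ref{two_thm} and~\ref{mult_thm}.

\subsection{Dimension Counts}

\begin{proof}[Proof of Proposition~\ref{count_prp}]
(1) Since $d\ge m-1$, the values of a degree-$d$ polynomial at $m$ distinct points are independent. Thus, $X_\cP^\circ$ is irreducible or empty. Let $X^*\subset X_\cP^\circ$ be the open subset of maps that are birational onto their images and for which each block gives exactly the branches of an ordinary multiple point.

If $d\ge m+1$, the values on any subscheme of length $m+2$ are independent. Therefore, a general element of $X_\cP^\circ$ separates the blocks and has distinct tangent lines at any two points of a block. Requiring another given point to have the same image as a block imposes $n\ge2$ conditions, while this point moves in one dimension, so there are no other branches. Distinctness of the tangent lines then rules out a multiple cover. Thus, $X^*$ is nonempty. If $\cP$ consists of pairs and $d\ge\de+2$, a general rational plane curve has $\binom{d-1}2\ge\de$ nodes, and again $X^*$ is nonempty.

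The only remaining cases have blocks of size two and $(\de,d)=(1,1)$, $(1,2)$, or $(2,3)$. In the first, $X_\cP$ is empty. In the other two, it consists of covers of lines, and no line meets the constraints because $\codim\mu>2n-2$. Both numbers in the proposition are then zero.

(2) The number $\lan\cH_\mu,[X_\cP]\ran$ is the degree of the pullback of $\mu_1\times\ldots\times\mu_N$ to the $N$-fold fiber product of the universal curve over $X_\cP$. By Kleiman's theorem \cite{Kl}, the preimage is finite and reduced, and lies over $X^*$.

Fix a map in $X^*$ and a constraint of codimension $c\ge2$. The projective transformations that make the constraint meet the curve have codimension at least $c-1$. Those that make it meet the curve at two distinct points have codimension at least $2c-2\ge c$. Those that make it pass through a singular point have codimension $c$. Since $\dim X^*=\codim\mu$, each map we count takes exactly one point of its domain to each $\mu_l$. The elements of $X^*$ have no automorphisms, and each curve with chosen multiple points gives $|\Aut\cP|$ of them. This proves the first claim.

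(3) For the last claim, we use the dimension count behind Halphen's theorem. A general element of $X_\cP^\circ$ is given by an irreducible $\de$-nodal curve $C$ of arithmetic genus $\de$, a general line bundle $L$ of degree $d$ on $C$, and $n+1$ general sections. The singularities of $C$ are planar and $n\ge3$, so these sections embed $C$ if $L$ is very ample.

If $L$ is not very ample, then $H^1(I_Z\otimes L)\ne0$ for a subscheme $Z\subset C$ of length two. By duality, $I_Z\otimes L\cong I_{Z'}\otimes\omega_C$ for a subscheme $Z'$ of length $2\de-d$, which must be $0$ or $1$. Suppose $I_Z$ fails to be invertible at $r$ nodes. Such subschemes $Z$ depend on at most $2-r$ parameters, and the pair $(Z,Z')$ determines $L$ up to a torus of dimension $r$. Thus, these line bundles form a family of dimension at most $2\de+2-d<\de$, and a general $L$ is very ample.
\end{proof}

Finally, we verify that the range of degrees in Theorem~\ref{all_thm} is sharp for $3\le\de\le n$. A general rational $\de$-nodal curve has a canonical embedding of degree $d=2\de-2$ in $\P^{\de-1}$. The resulting curves in $\P^n$ form a family of dimension
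$$(2\de-3)+\big((n+1)\de-1\big)=(n+3)\de-4,$$
which exceeds the right-hand side of \eqref{dim_e} by $n+1-\de>0$. Any positive-dimensional family of distinct curves sweeps out a set of dimension at least two. Thus, a general linear subspace of codimension two meets the members of a nonempty subfamily of codimension at most one. Imposing such constraints one at a time, we are left with infinitely many $\de$-nodal curves.

\end{document}
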